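\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{bthm}{Theorem}
\newtheorem{bcor}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\def\PP{{\mathbb P}}
\def\CC{{\mathbb C}}
\def\KK{{\mathbb K}}
\def\ZZ{{\mathbb Z}}
\def\O{{\mathcal O}}
\def\I{{\mathcal I}}
\def\Y{{\mathcal Y}}
\def\eps{\varepsilon}
\def\Spec{\operatorname{Spec}}

\begin{document}

\title{On the infinite extendability of projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the normal varieties $Y \subset \PP^N$ that are linear sections of varieties of arbitrarily large dimension other than cones. This happens as soon as $Y$ can be extended more than $h^0(N_Y(-1))-N-1$ times and, in dimension at least two, exactly when the second Veronese embedding of $Y$ can be extended once. Thus the bound of Zak and L'vovsky holds whenever any finite bound does. We also prove a sharp Babylonian tower theorem, show that the number of times a variety can be extended is upper semicontinuous, and give applications to elliptic surfaces.
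\end{abstract}

\maketitle

\section{Introduction}

Given a projective variety, it is a classical problem to decide whether it is a hyperplane section of a variety other than a cone and, if so, how many times this can be repeated (see the survey \cite{lo}). When the singularities of the larger variety are mild one can use adjunction theory \cite{bs}. When they are arbitrary, the main general tool is a theorem of Zak and L'vovsky. Both methods were applied to elliptic surfaces by Lopez, Mu\~noz and Sierra \cite{lms}. In this article we determine the exact range in which the bound of Zak and L'vovsky is valid.

We work over $\CC$. Varieties are reduced and irreducible.

\begin{defn}
Let $Y \subset \PP^N$ be a variety and let $k \geq 1$. A {\bf $k$-extension} of $Y$ is a variety $X \subset \PP^{N+k}$ of dimension $\dim Y+k$, not a cone, such that $X \cap \PP^N = Y$ as schemes. If one exists, $Y$ is {\bf $k$-extendable}, or simply {\bf extendable} when $k=1$. It is {\bf infinitely extendable} if it is $k$-extendable for every $k$. We write $e(Y)$ for the supremum of such $k$, with $e(Y)=0$ if there is none, and we set
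\[ \alpha(Y) = h^0(N_Y(-1)) - N - 1, \qquad N_Y = {\mathcal H}om(\I_Y, \O_Y). \]
\end{defn}

For $Y$ smooth, nondegenerate and not a quadric, the inequality $e(Y) \leq \alpha(Y)$ was proved by Zak \cite{z} when $H^0(N_Y(-2))=0$ and by L'vovsky \cite{lv} when $\alpha(Y)<N$. It is the basis of the applications of Gaussian maps to Fano varieties, and it has a converse for many canonical curves and $K3$ surfaces \cite{abs, cds}. Some hypothesis is needed: complete intersections are infinitely extendable, and so are many varieties that are not complete intersections \cite[\S\S 2, 4]{lo}. These results leave open how large a finite $e(Y)$ can be, and which varieties have $e(Y)=\infty$.

Our answer uses the following notion.

\begin{defn}
Let $T$ be the last coordinate on the weighted projective space $\PP(1^{N+1},m)$. An {\bf extension of weight $m$} of $Y \subset \PP^N$ is a variety $W \subset \PP(1^{N+1},m)$ of dimension $\dim Y+1$ such that $W \cap \{T=0\} = Y$ as schemes. It is {\bf trivial} if it is the cone over $Y$ with vertex $(0:\ldots:0:1)$.
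\end{defn}

We denote by $v_m$ the $m$-th Veronese embedding of $\PP^N$.

\begin{bthm}
\label{main}
Let $Y \subset \PP^N$ be a normal variety of dimension $n \geq 1$ that is not a cone. The following are equivalent:
\begin{itemize}
\item[(i)] $Y$ is infinitely extendable;
\item[(ii)] $Y$ is $k$-extendable for some $k > \alpha(Y)$;
\item[(iii)] $Y$ has a nontrivial extension of weight $2$.
\end{itemize}
If $n \geq 2$ they are also equivalent to:
\begin{itemize}
\item[(iv)] $v_2(Y)$ is extendable.
\end{itemize}
In particular either $e(Y) \leq \alpha(Y)$ or $e(Y) = \infty$.
\end{bthm}

No assumption is made on the singularities of the extensions, on linear normality or on the equations of $Y$. The bound in (ii) is sharp (Example \ref{sharp}), and (iii) cannot be weakened to the infinitesimal condition $H^0(N_Y(-2)) \neq 0$ (Example \ref{rational}).

\begin{bcor}
\label{intrinsic}
Let $Y$ be as in Theorem \ref{main}, with $n \geq 2$. Whether $Y$ is infinitely extendable depends only on the pair $(Y,\O_Y(1))$. If it is not, then no embedding of $Y$ with hyperplane bundle $\O_Y(m)$, $m \geq 2$, is extendable.
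\end{bcor}

\begin{bcor}
\label{genus}
Let $Y$ be as in Theorem \ref{main}, of degree $d$ and sectional genus $g$. If $d \geq 2g+3$, then $e(Y) \leq \alpha(Y)$.
\end{bcor}

More can be said when the singularities of the extension are restricted. The Babylonian tower theorem \cite{bv, fl, co} states that a variety with locally complete intersection $k$-extensions for all $k$ is a complete intersection. The effective version of Coand\u a \cite{co} involves the sum of all the $h^0(N_Y(-i))$, $i \geq 1$. We show that the threshold is again $\alpha(Y)$, and this too is sharp.

\begin{bthm}
\label{babel}
Let $Y$ be as in Theorem \ref{main} and let $X$ be a $k$-extension of $Y$ with $k > \alpha(Y)$. If $X$ is a locally complete intersection, then $X$ and $Y$ are complete intersections. If $X$ is locally Cohen--Macaulay (respectively Gorenstein), then $X$ and $Y$ are arithmetically Cohen--Macaulay (respectively Gorenstein).
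\end{bthm}

Extendability is often studied by degeneration, through the semicontinuity of $\alpha$ (see \cite{muk} for a recent instance). In fact $e$ itself is semicontinuous.

\begin{bthm}
\label{closed}
Let $\{Y_b\}_{b \in B}$ be a flat family of subvarieties of $\PP^N$ over a variety $B$. Suppose that every $Y_b$ is normal, of positive dimension and not a cone. Then, for every $k$, the set of $b \in B$ such that $Y_b$ is $k$-extendable is closed.
\end{bthm}

Our last statement concerns the surfaces considered in \cite{lms}.

\begin{bcor}
\label{elliptic}
Let $S \subset \PP^N$ be a smooth surface with hyperplane class $H$ and an elliptic fibration $\pi : S \to B$ with general fiber $f$. Then $e(S) \leq \alpha(S)$ in each of the following cases:
\begin{itemize}
\item[(i)] $H.f \geq 5$, and either $g(B)>0$ or $H-f$ is nef and big;
\item[(ii)] $\pi$ is a Weierstrass fibration over $\PP^1$ with section $C$, $C^2<0$ and $H \equiv aC+bf$.
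\end{itemize}
\end{bcor}

The relation between extensions and deformations of negative weight goes back to Pinkham \cite{pi} (see also \cite{w}), and the study of many-step extensions through the deformations of $Y$ to L'vovsky \cite{lv}. That an ideal involving very many variables comes from a smaller weighted polynomial ring is a principle due to Ananyan and Hochster \cite{ah} (see also \cite{ess}), which we do not use. The main new step is (ii) $\Rightarrow$ (iii). A dimension count gives an unbounded family of pencils of linear sections of $X$, each passing twice through $Y$. As in Mori's bend and break \cite{mo}, the pencil breaks in the limit, and one of the pieces has at most half the degree. That piece is an extension of weight $2$.

\section{Background material}

We list here the known results on which the proofs rely.

\begin{lemma}[Hironaka, {\cite[Lemma III.9.12]{ht}}]
\label{hironaka}
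Let $A$ be a local ring of a variety and let $t \in A$. Suppose that $tA$ has a unique minimal prime $\mathfrak p$, that $t$ generates $\mathfrak p A_{\mathfrak p}$ and that $A/\mathfrak p$ is normal. Then $tA=\mathfrak p$ and $A$ is normal.
\end{lemma}

\begin{thm}[{\cite[Thm.2]{mu}}]
\label{mumford}
If $L$ is an ample line bundle on a normal projective variety of dimension at least $2$, then $H^1(L^{-1})=0$.
\end{thm}

\begin{thm}[{\cite[Thm.4.1]{h}}]
\label{high}
Let $C$ be a smooth irreducible curve of genus $g$ on a smooth projective surface, with $C^2>4g+5$. Then there is a birational map to a geometrically ruled surface that is an isomorphism near $C$ and sends $C$ to a section.
\end{thm}

\begin{thm}[{\cite[Thm.2(i)]{lms}}]
\label{weier}
Let $S \subset \PP^N$ be a smooth surface with a Weierstrass fibration over $\PP^1$, with section $C$, $C^2<0$, fiber $f$ and hyperplane class $aC+bf$. If $a \geq 6$ and $(a,b,C^2) \neq (6,7,-1)$, then $S$ is not extendable.
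\end{thm}

\begin{lemma}
\label{lift}
Let $X \subset \PP^r$ be an equidimensional locally Cohen--Macaulay scheme. Suppose that a proper linear section of $X$ of positive dimension is arithmetically Cohen--Macaulay, arithmetically Gorenstein or a complete intersection. Then $X$ and all its nonempty proper linear sections have the same property.
\end{lemma}

\begin{proof}
By induction we may assume that the given section is cut by one linear form $h$. The restriction sequence shows that $h$ acts surjectively on $H^1_*(\I_X)$ and injectively on $H^i_*(\I_X)$ for $2 \leq i \leq \dim X$. The first module vanishes in low degrees and the others in high degrees, so all are zero. Hence $X$ is arithmetically Cohen--Macaulay. The coordinate ring of any nonempty proper linear section is then a quotient of that of $X$ by a regular sequence, and the assertions follow.
\end{proof}

\begin{rem}
\label{span}
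The extendability of $Y$ is unchanged if $\PP^N$ is replaced by the span of $Y$. Indeed, if $Y=X \cap \{t=0\}$ and a linear form $\ell$ vanishes on $Y$, then $\ell/t$ is regular on $X$, hence constant.
\end{rem}

\begin{notn}
Let $\KK$ be the algebraically closed field of Puiseux series in $\eps$, with its nonarchimedean absolute value, trivial on $\CC$ and such that $|\eps|<1$. A polynomial over $\KK$ is {\bf bounded} if its coefficients have absolute value at most $1$. It then has a {\bf reduction} over $\CC$, obtained by setting $\eps=0$.

Let $\varphi = \sum c_i(s-a)^i = b\prod_j (s-\beta_j) \in \KK[s]$ and $r>0$. The Gauss norm of $\varphi$ on the disc of center $a$ and radius $r$ is
\begin{equation}
\label{gauss}
\|\varphi\|_{a,r} = \max_i |c_i|r^i = |b| \prod_j \max\{r, |\beta_j-a|\}.
\end{equation}
\end{notn}

\section{Extensions and split forms}

From now on $Y \subset \PP^N$ is as in Theorem \ref{main}, of degree $d \geq 2$ and codimension $c$. We write $\PP^N=\PP(V_0)$ for the space of lines in $V_0$, and a hat denotes an affine cone. A {\bf vertex} of $X \subset \PP(V)$ is a vector $v \neq 0$ with $\hat X+\CC v=\hat X$. The vertices, together with $0$, form a linear subspace.

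Choose coordinates $x=(x_0,\ldots,x_n)$, $y=(y_1,\ldots,y_c)$ on $V_0$ such that $Y$ does not meet $\{x=0\}$. Then $x : \hat Y \to \CC^{n+1}$ is finite of degree $d$. Taking $x_0$ general, we may assume that it is \'etale over a general point of $\{x_0=0\}$.

We will encode extensions by the Chow forms of the fibers of this projection. Let $z$ and $u=(u_1,\ldots,u_c)$ be new variables and let $\Sigma$ be the set of polynomials
\[ \prod_{i=1}^d (z-u \cdot y^{(i)}), \qquad y^{(1)},\ldots,y^{(d)} \in \CC^c. \]
The map from $(\CC^c)^d$ to the space of coefficients is finite, and its fibers are the orbits of the symmetric group. Hence $\Sigma$ is closed. The map is an immersion where the $y^{(i)}$ are distinct. So the factors of an element of $\Sigma$ vary continuously, and holomorphically where they are distinct. We let $\CC^*$ act on $\Sigma$ by scaling the $y^{(i)}$.

The norm of $z-u\cdot y$ from $\hat Y$ to $\CC^{n+1}$ has polynomial coefficients, since $\CC^{n+1}$ is normal. It defines an equivariant morphism $P_Y : \CC^{n+1} \to \Sigma$.

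\begin{defn}
Let $A$ be a vector space on which $\CC^*$ acts with positive weights, all equal to $1$ unless otherwise stated. An {\bf $A$-form} is an equivariant morphism $P : \CC^{n+1} \times A \to \Sigma$ with $P(x,0)=P_Y(x)$. It is {\bf trivial} if it does not depend on $a \in A$. We set, with the reduced structure,
\[ Z(P) = \{(x,y,a) \in V_0 \times A : z-u\cdot y \mbox{ divides } P(x,a)\}. \]
When $A=\CC$ has weight $m$ we speak of a {\bf form of weight $m$}.
\end{defn}

The conditions defining a form are polynomial identities. They therefore make sense over $\KK$ and are preserved by reduction.

\begin{lemma}
\label{dict}
The map $P \mapsto Z(P)$ is a bijection from the set of $A$-forms to the set of $\CC^*$-stable subvarieties $Z \subset V_0 \times A$ of dimension $n+1+\dim A$ such that the scheme $Z \cap V_0$ equals $\hat Y$ outside the origin. The coordinates of $A$ form a regular sequence on any such $Z$ at every point of $\hat Y \setminus \{0\}$.
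\end{lemma}

\begin{proof}
Given $Z$, the projection $Z \to \CC^{n+1} \times A$ is finite, because it is equivariant and its fiber over $0$ is supported at $0$. It is surjective for dimension reasons. Its fiber over a general point $(x,0)$ consists of $d$ reduced points. As the target is smooth of the same dimension, the projection is \'etale there. So it has degree $d$, and the norm of $z-u\cdot y$ is an $A$-form $P$.

By continuity of the factors, for any form $P$ every component of $Z(P)$ dominates $\CC^{n+1} \times A$. Hence $Z=Z(P)$. Moreover $Z(P)$ determines $P$, since $P$ has distinct factors at a general point.

Conversely let $P$ be an $A$-form. Every component of $Z(P)$ is finite and surjective over $\CC^{n+1} \times A$. It therefore meets $V_0$ in a closed subset of $\hat Y$ that surjects onto $\CC^{n+1}$, that is, in all of $\hat Y$. But $Z(P)$ is \'etale over $\CC^{n+1} \times A$ at a general point of $\hat Y$. Thus $Z(P)$ is irreducible.

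Let $a_1, a_2, \ldots$ be homogeneous coordinates on $A$, and let $Z_i$ be the variety attached to the restriction of $P$ to $\{a_j=0 : j>i\}$. Then $Z_0=\hat Y$. The section $Z_i \cap \{a_i=0\}$ has support $Z_{i-1}$, and it is generically reduced by the same \'etaleness. By Lemma \ref{hironaka} and induction on $i$, at each point of $\hat Y \setminus \{0\}$ this section is reduced and $Z_i$ is normal. The remaining assertions follow.
\end{proof}

\begin{rem}
\label{lower}
In particular nontrivial extensions of weight $m$ correspond to nontrivial forms $R(x,T)$ of weight $m$. If one exists, then one exists for every weight $l \leq m$, namely $R(x,x_0^{m-l}T)$.
\end{rem}

\begin{prop}
\label{tower}
If $Y$ has a nontrivial form $R$ of weight $2$, then $Y$ is infinitely extendable.
\end{prop}

\begin{proof}
Let $q=t_1^2+\ldots+t_k^2$. By Lemma \ref{dict}, the $\CC^k$-form $R(x,q(t))$ defines a variety $X \subset \PP^{N+k}$ of dimension $n+k$ with $X \cap \PP^N=Y$. Suppose that $(p,v) \in V_0 \times \CC^k$ is a vertex. By symmetry so is $(p,-v)$. Hence $\hat Y+\CC p=\hat Y$, which gives $p=0$. Then $R(x,q(t))$ is invariant under translation by $\CC v$, so that $\frac{\partial R}{\partial T}(x,q)\,\partial_v q=0$. This forces $v=0$, a contradiction.
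\end{proof}

Let $P$ be a $U$-form and let $0 \neq v \in U$. We say that $v$ is {\bf null} if $P(x,tv)=P_Y(x)$ for all $x,t$, and {\bf invariant} if $P(x,w+tv)=P(x,w)$ for all $x,w,t$.

\begin{lemma}
\label{newton}
If a $U$-form $P$ has a null vector $v$ that is not invariant, then there is a nontrivial form of weight $2$. The same holds over $\KK$.
\end{lemma}

\begin{proof}
Choose $w$ such that $P(x,w+tv)$ depends on $t$. Since $v$ is null,
\[ P(x,sw+tv) = P_Y(x) + \sum_{a \geq 1,\ b \geq 0} s^at^b Q_{a,b}(x). \]
Let $q/p>0$, in lowest terms, be the largest ratio $b/a$ with $Q_{a,b} \neq 0$. Replacing $(s,t)$ by $(\lambda^q s, \lambda^{-p})$ gives a polynomial in $\lambda$. Its value at $\lambda=0$ is $R(x,s^p)$, where
\[ R(x,T) = P_Y(x) + \sum_{l \geq 1} T^l Q_{lp,lq}(x). \]
As $\Sigma$ is closed, $R$ takes values in $\Sigma$. It is a nontrivial form of weight $p+q \geq 2$, and Remark \ref{lower} applies.
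\end{proof}

\section{Bend and break}

\begin{notn}
\label{tilde}
Let $V \supset V_0$ and let $X \subset \PP(V)=\PP^{N+k}$ be a variety of dimension $n+k$ with $X \cap \PP^N=Y$. We set
\[ \tilde X = \{(p,v) \in V_0 \times V : p+v \in \hat X\} \cong V_0 \times \hat X. \]
By Lemma \ref{dict} we have $\tilde X=Z(\tilde P)$ for a unique $V$-form $\tilde P$. The invariant vectors of $\tilde P$ are exactly the vertices of $X$.
\end{notn}

The number $\alpha(Y)$ enters the argument only through the next lemma.

\begin{lemma}
\label{twice}
If $k>\alpha(Y)$, there is a vector $v=\eps^{-a}(v_0+\eps v_1+\ldots) \in V \otimes \KK$, with $a \geq 1$, $v_i \in V$ and $v_0 \neq 0$, such that
\begin{equation}
\label{same}
\tilde P(x,x_0v)=P_Y(x).
\end{equation}
\end{lemma}

\begin{proof}
For $w \in V$ near $0$, the linear map $p \mapsto p+x_0(p)w$ embeds $\PP^N$ in $\PP(V)$. Let $Y_w \subset \PP^N$ be the preimage of $X$. The family $\{Y_w\}$ is locally cut in $X \times V$ by $k$ equations. At $w=0$ they form a regular sequence on $X$, by Lemma \ref{dict}. Hence the family is flat over a neighborhood $V^\circ$ of $0$.

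All its members meet $\{x_0=0\}$ in the fixed scheme $Y \cap \{x_0=0\}$. We thus get a morphism from $V^\circ$ to the Hilbert scheme of subschemes of $\PP^N$ containing $Y \cap \{x_0=0\}$. The tangent space to this Hilbert scheme at $[Y]$ is
\[ \operatorname{Hom}(\I_Y, x_0\O_Y(-1)) \cong H^0(N_Y(-1)). \]
Since $\dim V=N+1+k>h^0(N_Y(-1))$, the fiber over $[Y]$ has positive dimension.

If $Y_w=Y$, then $\tilde P(x,x_0w)$ and $P_Y(x)$ have the same set of factors for $x \neq 0$. There are $d$ distinct factors for general $x$, so the two polynomials coincide. Therefore the closed subset of $V$ defined by the identity $\tilde P(x,x_0w)=P_Y(x)$ contains a curve. The Laurent expansion of a branch at infinity of this curve is the required $v$.
\end{proof}

The following is the heart of the article.

\begin{prop}
\label{break}
Let $Q(x,t)$ be a form of weight $1$ over $\KK$ such that
\[ Q(x,0)=Q(x,x_0)=P_Y(x). \]
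If $Q$ is not bounded, then $Y$ has a nontrivial form of weight $2$ over $\CC$.
\end{prop}

\begin{proof}
Set $\gamma(x,s)=Q(x,sx_0)$ and expand each coordinate of $\gamma$ as a sum of terms
\[ x_0^w x_1^{i_1}\cdots x_n^{i_n}\,\varphi(s), \qquad \varphi \in \KK[s], \quad \deg \varphi \leq w. \]
We obtain finitely many polynomials $\varphi$, each with its own $w$. They satisfy $\varphi(0)=\varphi(1) \in \CC$. Every coefficient of $Q$ is a coefficient of one of them, so they are not all bounded.

For $i=0,1$ let $r_i>0$ be the largest radius such that $\|\varphi\|_{i,r_i} \leq 1$ for all $\varphi$. Then $r_0<1$. The properties of $\gamma$ listed above are preserved when $s$ is replaced by $1-s$, so we may assume that
\[ r := r_0 \leq r_1, \qquad r<1. \]
The group $|\KK^*|$ is divisible, hence $r=|\rho|$ for some $\rho \in \KK$. Then $\gamma(x,\rho s)$ is bounded. Its reduction $\bar\gamma(x,s)$ takes values in $\Sigma$ and satisfies $\bar\gamma(x,0)=P_Y(x)$. By the maximality of $r_0$, it depends on $s$.

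Let $\bar\varphi$ be the reduction of $\varphi(\rho s)$. We claim that
\begin{equation}
\label{half}
2\deg\bar\varphi \leq w.
\end{equation}
We may assume that $l=\deg \bar\varphi \geq 1$. Then $\|\varphi\|_{0,r}=1$, and exactly $l$ roots $\beta$ of $\varphi$, counted with multiplicity, satisfy $|\beta| \leq r$. By \eqref{gauss},
\[ \|\varphi\|_{1,r} = \frac{\|\varphi\|_{1,r}}{\|\varphi\|_{0,r}} = \prod_\beta \frac{\max\{r,|\beta-1|\}}{\max\{r,|\beta|\}}. \]
The factor corresponding to $\beta$ equals $1/r$ if $|\beta| \leq r$, is at least $r$ if $r<|\beta| \leq 1$, and equals $1$ if $|\beta|>1$. Since $r \leq r_1$, we deduce that
\[ 1 \geq \|\varphi\|_{1,r} \geq r^{-l}\, r^{\deg\varphi-l}. \]
As $r<1$, this gives $2l \leq \deg\varphi \leq w$, proving \eqref{half}.

By \eqref{half}, the expression
\[ R(x,T)=\bar\gamma(x,T/x_0^2) \]
is a polynomial. It is equivariant when $T$ has weight $2$. It takes values in $\Sigma$ for $x_0 \neq 0$, hence everywhere. It depends on $T$, and $R(x,0)=P_Y(x)$. So $R$ is the required form.
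\end{proof}

\begin{prop}
\label{beyond}
If $Y$ has a $k$-extension $X$ with $k>\alpha(Y)$, then it has a nontrivial form of weight $2$.
\end{prop}

\begin{proof}
Let $v$ and $v_0$ be as in Lemma \ref{twice}. Since $X$ is not a cone, $v_0$ is not invariant for $\tilde P$. If it is null, we conclude by Lemma \ref{newton}. Otherwise some coefficient of $\tilde P$, regarded as a polynomial in $x,z,u$, is a homogeneous function of positive degree on $V$ that does not vanish at $v_0$. Its value at $v$ has absolute value greater than $1$. Thus $Q(x,t)=\tilde P(x,tv)$ is not bounded, and by \eqref{same} we can apply Proposition \ref{break}.
\end{proof}

The same branch at infinity gives the Babylonian tower theorem.

\begin{proof}[Proof of Theorem {\rm \ref{babel}}]
Let $(\ast)$ be the local property assumed on $X$. Set $H_0=\{x_0=0\} \subset V_0$, $\Gamma=(Y \cap \PP(H_0))_{\rm red}$ and $x'=(x_1,\ldots,x_n)$. Substituting $x_0=\eps^a t$ in \eqref{same} and reducing, we get
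\[ \tilde P((0,x'),tv_0)=P_Y(0,x'). \]
Hence the scheme $Z=\tilde X \cap (H_0 \times \CC v_0)$ has support $\hat\Gamma \times \CC v_0$. It has dimension $n+1$, so it is a proper linear section of $\tilde X$. It is generically reduced, because $P_Y(0,x')$ has distinct factors for general $x'$.

Since $v_0 \neq 0$, the variety $\tilde X \cong V_0 \times \hat X$ has $(\ast)$ at $(0,v_0)$. Therefore $Z$ has $(\ast)$ at this point, and in particular it is reduced there. It follows that $\hat\Gamma$ has $(\ast)$ at the origin, that is, the coordinate ring of $\Gamma$ has $(\ast)$.

By Lemma \ref{lift} it is enough to find a proper linear section of $X$ of positive dimension whose coordinate ring has $(\ast)$. If $n \geq 2$ take $X \cap \PP(H_0)$. It is Cohen--Macaulay and generically reduced, so it equals $\Gamma$.

If $n=1$, then $\hat\Gamma$ consists of $d \geq 2$ lines and $\hat\Gamma+\CC v_0 \subset \hat X$. Therefore $v_0 \notin H_0$. The section $X \cap \PP(H_0 \oplus \CC v_0)$ is the projectivization of $Z$. It is Cohen--Macaulay and generically reduced, so it is the reduced cone over $\Gamma$. Its coordinate ring is a polynomial ring over that of $\Gamma$, and thus has $(\ast)$.
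\end{proof}

\section{Veronese embeddings}

We first show that formal extensions of positive weight are algebraic. Set $Y^*=\hat Y \setminus \{0\}$ and $A_j=\CC[T]/(T^{j+1})$, where $T$ has weight $m \geq 1$.

\begin{lemma}
\label{formal}
For $j \geq 0$ let $\Y_j \subset (V_0 \setminus \{0\}) \times \Spec A_j$ be closed $\CC^*$-stable subschemes, flat over $A_j$, with $\Y_0=Y^*$ and $\Y_{j+1} \otimes A_j=\Y_j$. Then either $Y$ has a nontrivial form of weight $m$, or $\Y_j=Y^* \times \Spec A_j$ for all $j$.
\end{lemma}

\begin{proof}
Let $\Omega \subset \CC^{n+1} \setminus \{0\}$ be the open set over which $Y^*$ is flat. Its complement in $\CC^{n+1}$ has codimension at least $2$. By the fiberwise criterion, $\Y_j$ is finite and flat over $\Omega \times \Spec A_j$. So the norm of $z-u\cdot y$ has coefficients in $\O(\Omega) \otimes A_j=A_j[x]$. These norms are compatible, and their coefficients are homogeneous of degree at most $d$. Hence they are the truncations of one polynomial $R(x,T)$, with $R(x,0)=P_Y(x)$.

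Let $F$ be an algebraic closure of $\CC(x)$. Over $F \otimes A_j$ the cover $\Y_j$ is \'etale, hence split. Thus $R=\prod_i (z-u\cdot y^{(i)}(T))$ with $y^{(i)}(T) \in F[[T]]^c$. So $R$ satisfies the equations of $\Sigma$ and is a form of weight $m$.

If $R$ is trivial, the $y^{(i)}$ do not depend on $T$. Then the equations of $Y$ vanish at the generic point of $\Y_j$. By flatness $\Y_j$ has no embedded points, so $\Y_j \subset Y^* \times \Spec A_j$. Equality follows, again by flatness.
\end{proof}

The sheaf $\O(m)$ embeds $\PP(1^{N+1},m)$ as the cone over $v_m(\PP^N)$. If $m \geq 2$ all lines on this cone pass through its vertex. Therefore
\begin{equation}
\label{lines}
\mbox{an extension of weight $m \geq 2$ that is covered by lines is trivial.}
\end{equation}

\begin{prop}
\label{veronese}
Let $n \geq 2$ and $m \geq 2$. The following are equivalent:
\begin{itemize}
\item[(a)] $Y$ has a nontrivial extension of weight $m$;
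\item[(b)] $v_m(Y)$ is extendable;
\item[(c)] some embedding of $Y$ with hyperplane bundle $\O_Y(m)$ is extendable.
\end{itemize}
\end{prop}

\begin{proof}
A nontrivial extension of weight $m$, embedded by $\O(m)$, has hyperplane section $v_m(Y)$. It is not a cone by \eqref{lines}. Thus (a) implies (b), which clearly implies (c).

Assume (c). Let $X \subset \PP^{M+1}$ be an extension of the given embedding, with $Y=X \cap \{t=0\}$, and set $X_j=X \cap \{t^{j+1}=0\}$. Choose local generators of $\O_Y(1)$ and lift their $m$-th powers to local generators of $\O_X(1)$. On $X_j$, each resulting transition function has a unique $m$-th root that restricts to the corresponding transition function of $\O_Y(1)$. By uniqueness these roots form a cocycle. We obtain compatible line bundles $L_j$ on $X_j$ with $L_0=\O_Y(1)$ and $L_j^m \cong \O_X(1)_{|X_j}$.

For $j \geq 1$ we have exact sequences
\[ 0 \longrightarrow \O_Y(1-mj) \longrightarrow L_j \longrightarrow L_{j-1} \longrightarrow 0. \]
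Since $m \geq 2$, Theorem \ref{mumford} shows that the coordinates $x,y$ lift compatibly to sections of all the $L_j$.

Consider $\Y_j=\Spec_{X_j} \bigoplus_{i \in \ZZ} L_j^i$. On it $x,y$ are functions of weight $1$ and $T=t$ is a function of weight $m$. The scheme $\Y_j$ is flat over $A_j$, because $t$ is not a zero divisor on $X$. The map $\Y_j \to (V_0 \setminus \{0\}) \times \Spec A_j$ is a closed immersion, because it is one modulo $T$.

Suppose that (a) fails. Then $\Y_j=Y^* \times \Spec A_j$ for all $j$, by Lemma \ref{formal}. A function of weight $m$ on this product has the shape $\sigma+\lambda T$, with $\sigma \in H^0(\O_Y(m))$ and $\lambda \in \CC$. So we can choose coordinates $\ell_0,\ldots,\ell_M,t$ on $\PP^{M+1}$ such that the $\ell_i$ do not depend on $T$ on any $\Y_j$. Every homogeneous equation of $Y$ in the $\ell_i$ then vanishes on all the $X_j$, hence on $X$. Thus $X$ is a cone, a contradiction.
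\end{proof}

We can now assemble the proofs of the main theorem and of its first two corollaries.

\begin{proof}[Proof of Theorem {\rm \ref{main}}]
The implication (i) $\Rightarrow$ (ii) is obvious. In view of Remark \ref{lower}, Proposition \ref{beyond} gives (ii) $\Rightarrow$ (iii) and Proposition \ref{tower} gives (iii) $\Rightarrow$ (i). The equivalence with (iv) is the case $m=2$ of Proposition \ref{veronese}.
\end{proof}

\begin{proof}[Proof of Corollary {\rm \ref{intrinsic}}]
Condition (c) of Proposition \ref{veronese} depends only on $(Y,\O_Y(1))$. For $m=2$ it is equivalent to infinite extendability. For any $m \geq 2$ it implies infinite extendability, by Remark \ref{lower}.
\end{proof}

\begin{proof}[Proof of Corollary {\rm \ref{genus}}]
Suppose that $e(Y)>\alpha(Y)$, so that there is a nontrivial form $R$ of weight $2$. The preimage in $Y$ of a general line of $\PP^n$ is a smooth irreducible curve $C$ of degree $d$ and genus $g$. The restriction of $R$ to the corresponding plane in $\CC^{n+1}$ is still nontrivial. Hence $C$ has a nontrivial extension $W$ of weight $2$.

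The surface $W$ is smooth along the Cartier divisor $C \in |\O_W(2)|$, and $C^2=2d>4g+5$. Apply Theorem \ref{high} to a resolution of $W$. It shows that $W$ is covered by curves having intersection number $1$ with $C$, that is, by lines. This contradicts \eqref{lines}.
\end{proof}

\section{Extendability in families}

A limit of varieties that are not cones may be a cone. To prove Theorem \ref{closed} we will change coordinates until this does not happen, in the spirit of Langton's argument for vector bundles \cite{la}. We begin by removing the translations by $V_0$.

For a $U$-form $P$, let $P_1(v)$ be the part of $P(x,v)$ that is linear in $v$. It belongs to a fixed finite-dimensional space $E$ of polynomials in $x,z,u$.

In Notation \ref{tilde}, the restriction of $\tilde P$ to $V_0$ depends only on $Y$. Its value at $p=(p',p'') \in \CC^{n+1} \times \CC^c$ is obtained from $P_Y$ by the substitution $(x,z) \mapsto (x+p',z+u\cdot p'')$. Its linear part is
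\[ \delta(p)=\sum_i p'_i \frac{\partial P_Y}{\partial x_i}+(u\cdot p'')\frac{\partial P_Y}{\partial z}. \]
If $\delta(p)=0$, then $P_Y$ is unchanged by the substitutions attached to $\CC p$, so that $\hat Y+\CC p=\hat Y$. Hence $\delta : V_0 \to E$ is injective. Fix a left inverse $\theta$ of $\delta$, and call a form $P$ {\bf normalized} if $\theta \circ P_1=0$.

\begin{lemma}
\label{normalized}
The variety $Y$ is $k$-extendable if and only if it has a normalized $\CC^k$-form without invariant vectors.
\end{lemma}

\begin{proof}
If $X$ is a $k$-extension, restrict $\tilde P$ to the $k$-dimensional space $U=\ker(\theta \circ \tilde P_1)$, which is a complement of $V_0$. We get a normalized form $P$ with $Z(P)=\hat X$. It has no invariant vector, as $X$ has no vertex.

Conversely, given such a form $P$, let $\hat X=Z(P)$. A vertex $(p,v)$ of $X$ satisfies $0=\tilde P_1(p,v)=\delta(p)+P_1(v)$. Applying $\theta$ gives $p=0$. Then $v$ is invariant for $P$, which is impossible.
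\end{proof}

\begin{proof}[Proof of Theorem {\rm \ref{closed}}]
After normalizing $B$ and passing to an open cover, we may use the same coordinates $x,y$ for all fibers (the genericity of $x_0$ is not needed here). Taking the norm on the total space shows that $P_{Y_b}$ depends regularly on $b$. Hence so does $\delta$, and we may assume the same for $\theta$.

The pairs $(b,P)$, with $P$ as in Lemma \ref{normalized}, form a scheme of finite type. Its image $B_k \subset B$ is therefore constructible. Let $b_0$ be in the closure of $B_k$. We must show that $Y_{b_0}$ is $k$-extendable. By Proposition \ref{tower} we may assume that $Y_{b_0}$ has no nontrivial form of weight $2$. By Lemma \ref{newton},
\begin{equation}
\label{nullinv}
\mbox{every null vector of a form for $Y_{b_0}$ is invariant.}
\end{equation}

Choose an arc in $B$ with center $b_0$ and generic point in $B_k$. Over it we have a normalized $\KK^k$-form $P$ without invariant vectors, such that $P(x,0)$ is bounded with reduction $P_{Y_{b_0}}$. This form has no null vector. Otherwise Lemma \ref{newton} would give a nontrivial form $R$ of weight $2$ over $\KK$. For a suitable $\rho$, the form $R(x,\rho T)$ would be bounded with nontrivial reduction, against our assumption.

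We construct inductively $v_1,\ldots,v_k \in \KK^k$ such that, for each $i$, the form
\[ Q_i(x,t)=P(x,t_1v_1+\ldots+t_iv_i) \]
is bounded and its reduction $\bar Q_i$ has no invariant vector. Since $\bar Q_k$ is normalized, Lemma \ref{normalized} will then finish the proof.

Consider the coefficients of $P(x,v)$, as a polynomial in $x,z,u$, that have positive degree in $v$. Raise them to powers having a common degree. They define a homogeneous map $C : \KK^k \to \KK^r$ with $C^{-1}(0)=\{0\}$. Whenever $Q_i$ is bounded, we denote by $\bar C(t)$ the reduction of $C(\sum t_jv_j)$.

Suppose that $v_1,\ldots,v_i$ have been found, with $0 \leq i<k$. By \eqref{nullinv}, $\bar C$ vanishes on $\CC^i$ only at $0$. By Noether normalization there is a linear map $G : \CC^r \to \CC^i$ such that the same is true of $G \circ \bar C$. As $i<k$, there is $v_{i+1} \neq 0$ with $G(C(v_{i+1}))=0$. We scale it so that $P(x,tv_{i+1})$ is bounded with nontrivial reduction.

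We claim that $Q_{i+1}$ is bounded. If not, there is $\rho$ with $|\rho|<1$ such that $Q_{i+1}(x,\rho t)$ is bounded with nontrivial reduction. Since $Q_{i+1}$ is bounded on each coordinate axis, all the standard basis vectors $e_j$ are null for this reduction. By \eqref{nullinv} they are invariant, so the reduction is trivial, a contradiction.

Finally suppose that $\bar Q_{i+1}$ has an invariant vector. It does not lie in $\CC^i$, so up to a scalar it is $e_{i+1}-w$ with $w \in \CC^i$. Then $\bar C(w)=\bar C(e_{i+1})$. Hence $G(\bar C(w))=0$, which gives $w=0$. But then $\bar C(e_{i+1})=0$, contrary to the scaling of $v_{i+1}$. This completes the induction.
\end{proof}

\section{Examples}

\begin{exa}
\label{sharp}
The twisted cubic has $\alpha=2$ and the smooth $2$-extension $\PP^1 \times \PP^2 \subset \PP^5$. An elliptic normal quintic has $\alpha=5$ and the smooth $5$-extension $\mathbb G(1,4) \subset \PP^9$. Neither curve is a complete intersection, and neither is infinitely extendable, by Corollary \ref{genus}. So the condition $k>\alpha(Y)$ cannot be relaxed in Theorem \ref{main} or in Theorem \ref{babel}. At the other end, a smooth quadric has $\alpha=0$ and is extendable. It is an exception in the theorem of Zak and L'vovsky, but not in Theorem \ref{main}.
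\end{exa}

\begin{exa}
\label{rational}
For $d \geq 5$ there are smooth rational curves $Y \subset \PP^3$ of degree $d$ with normal bundle $\O_{\PP^1}(2d-2) \oplus \O_{\PP^1}(2d)$ \cite{ev}. They have $H^0(N_Y(-2)) \neq 0$ and $\alpha(Y)=2d-4>N$, so they satisfy neither the hypothesis of Zak nor that of L'vovsky. Nevertheless $e(Y) \leq \alpha(Y)$ by Corollary \ref{genus}.
\end{exa}

\begin{exa}
Let $M \subset \PP^N$ be a smooth variety of dimension at least $2$ and let $Y=M \cap \{q=0\}$, where $q$ is a general form of degree $m \geq 2$. The equations of $M$, together with $T=q$, define a nontrivial extension of weight $m$. So $Y$ is infinitely extendable.

If $M$ is a rational normal scroll and $m=2$, then $d=2g+2$. Hence Corollary \ref{genus} is sharp. Let instead $M$ be a $\PP^2$-scroll with $m=3$, or a fibration in quadric surfaces with $m=2$, over a curve of any genus. Then $Y$ is an elliptic surface with $H.f=3$ or $4$, so the bound in Corollary \ref{elliptic}(i) is sharp. Embedded by $\O_Y(m)$, such surfaces give the cases $(a,C.f)=(3,3)$ and $(2,4)$ of \cite[Thm.1]{lms}.
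\end{exa}

\section{A finiteness condition for elliptic surfaces}

To prove the remaining corollary we restrict an extension of weight $2$ to the fibers. This requires no hypothesis on its singularities, because the fibration only has to extend to a formal neighborhood.

\begin{proof}[Proof of Corollary {\rm \ref{elliptic}}]
In case (ii) we have $a=H.f \geq 3$. The surface $v_2(S)$ has hyperplane class $2aC+2bf$, with $2a \geq 6$ and $2b \neq 7$. It is not extendable, by Theorem \ref{weier} and Remark \ref{span}. So $e(S) \leq \alpha(S)$ by Theorem \ref{main}.

In case (i) let $W$ be an extension of weight $2$ and set $W_j=W \cap \{T^{j+1}=0\}$. The obstruction to extending a morphism $W_{j-1} \to B$, equal to $\pi$ on $S$, to $W_j$ lies in
\[ H^1(S, -\pi^*K_B-2jH). \]
The divisor $\pi^*K_B+2jH$ is ample if $g(B)>0$, and it is linearly equivalent to $2(jH-f)$ if $B \cong \PP^1$. In both cases it is nef and big, so the group is zero by Kawamata--Viehweg vanishing. Thus $\pi$ extends compatibly to all the $W_j$.

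Let $f=\pi^{-1}(b)$ be a smooth fiber and let $\Y_j$ be the punctured affine cone over the fiber of $W_j$ at $b$. It is locally cut in the punctured cone over $W_j$ by one equation, which is not a zero divisor modulo $T$. Hence $\Y_j$ is flat over $A_j$.

Since $f$ has genus $1$ and degree at least $5$, it has no nontrivial form of weight $2$, by Corollary \ref{genus} and Proposition \ref{tower}. Lemma \ref{formal} now gives $\Y_j=f^* \times \Spec A_j$ for all $j$. Therefore $W$ contains the cone over $f$ with vertex $(0:\ldots:0:1)$. This holds for every smooth fiber, so $W$ is trivial, and we conclude by Theorem \ref{main}.
\end{proof}

\end{document}
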